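# Robust Estimation under User-Level Local Differential Privacy: One Bit per Batch Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ users holds $k$ independent samples, and an adversary rewrites the reports of $\epsilon n$ users. The known robust rates for this problem protect each sample separately, so a user's privacy loss grows with $k$. We show that the whole batch can be protected at essentially no extra cost. For every convex model and every $\alpha$-locally private channel $Q$, a non-interactive mechanism sending one $\alpha$-private bit per user attains, up to an absolute constant, the minimax Hellinger risk of all $nk$ samples privatized by $Q$. There are two limits, and both are unavoidable: $\epsilon$ must be at most of order $\alpha$, and only about $n\alpha^2$ bits can be learned in total. For distributions on $d$ elements, the user-level minimax rate in total variation is
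$$\Big(\frac{d}{\alpha\sqrt{nk}}+\frac{\epsilon}{\alpha}\sqrt{\frac dk}+e^{-\Theta(n\alpha^2/d)}\Big)\wedge 1,$$
and it is attained in polynomial time once $n\alpha^2\gtrsim d\log(2k)$. We also determine the rate for Sobolev densities. None of these bounds loses a logarithmic factor.

## 1 Introduction

Data often arrive in batches: one phone records many events, and one patient contributes many measurements. An analyst who pools such batches faces two constraints. Some sources may lie, and the honest ones may not trust the analyst with their data.

The first constraint is studied under the name of learning from untrusted batches (Qiao and Valiant, 2018). Its main lesson is that batches help. When every source holds $k$ samples, a fraction $\epsilon$ of liars forces an error of only $\epsilon/\sqrt k$. The second constraint is addressed by local differential privacy (LDP), under which data are randomized before they leave their owner (Duchi et al., 2018).

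Chhor and Sentenac (2023) combined the two for distributions on $d$ elements. Up to a factor $\sqrt{\log(1/\epsilon)}$, they found the rate $\frac{d}{\alpha\sqrt{nk}}+\frac\epsilon\alpha\sqrt{d/k}$. Their privacy is *item-level*: each sample passes separately through an $\alpha$-private channel. A person who owns all $k$ samples is then protected only at level $k\alpha$. Such a person needs *user-level* privacy, in which the entire report is $\alpha$-private with respect to the entire batch. Keeping one sample per batch achieves this but discards the benefit of batches. Privatizing each sample at level $\alpha/k$ is worse.

We prove that this stronger protection is compatible with the item-level rates, for general models and under contamination.

### 1.1 Related work

Without privacy, Jain and Orlitsky (2020) learn from untrusted batches in polynomial time, losing a factor $\sqrt{\log(1/\epsilon)}$. Kamath et al. (2026) give a statistical query lower bound for this factor. With privacy and $k=1$, Cheu et al. (2021) and Acharya et al. (2021) showed that privatization amplifies the effect of corrupted reports by $\sqrt d/\alpha$. Contamination that precedes privatization behaves differently (Li et al., 2023; Ng et al., 2026).

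User-level LDP has been studied problem by problem, without contamination. Acharya et al. (2023) obtain the rate $d/(\alpha\sqrt{nk})$ for discrete distributions when there are enough users, and observe that it is the item-level rate for $nk$ users. Kent et al. (2024) treat means and densities up to logarithmic factors, and identify an error floor that persists as $k\to\infty$. The sharpest procedures in these works first localize the parameter and then refine it in another round.

Generic results are known for central privacy (Ghazi et al., 2023), and for users with enough samples to learn on their own (Ghazi et al., 2021). We know of no general comparison between item-level and user-level LDP, and of no user-level minimax rate under corrupted reports.

Several of our tools are classical. Periodic encodings appear in quantization (Boufounos, 2012) and in one-round private Gaussian estimation (Joseph et al., 2019). We also use random Fourier features (Rahimi and Recht, 2007), a product that appears in McLeish's (1974) central limit theorem, and the rounding of Krivine (1979).

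### 1.2 Summary of the contributions

Our main result, Theorem 1, transfers the robust minimax risk of any item-level channel to one user-level bit per batch, for any convex model. It rests on Theorem 5, which estimates every linear functional of a Hilbert-valued mean with error of order $(n^{-1/2}+\epsilon)/(\alpha\sqrt k)$. The new ingredient is a bounded feature of the batch whose expectation satisfies an exact identity. The identity lets the server center the data *after* receiving the reports, which removes both the second round and the clipping bias. Theorems 2 and 3 derive sharp rates for discrete distributions and for densities, with lower bounds against all non-interactive user-level mechanisms.

## 2 Setting

### 2.1 Definitions

Throughout, $\alpha\in(0,1]$, sample and message spaces are standard Borel, and $c,C$ denote positive absolute constants. A Markov kernel $Q$ is *$\alpha$-LDP* if $Q(B|x)\le e^\alpha Q(B|x')$ for all $B,x,x'$. We write $Qp$ for its output law when the input has law $p$.

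The Hellinger distance is defined by $h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Thus $TV\le h$, and $h^2$ is subadditive over products. We set $h_Q(p,p')=h(Qp,Qp')$.

A set is *$\delta$-separated* if its points are at pairwise distance greater than $\delta$. For a model $\mathcal P$ with a pseudometric $\ell$, the entropy numbers are
$$\rho_j(\mathcal P,\ell)=\sup\{\delta:\ \mathcal P\text{ has a $\delta$-separated subset with more than $e^j$ points}\},$$
with $\sup\emptyset=0$. For $0<j<\log2$, this is the diameter of $\mathcal P$.

### 2.2 Model

The data are generated in three steps.

1. Each user $b\in[n]$ receives a batch $X^b=(X^b_1,\dots,X^b_k)$. All samples are independent with law $p\in\mathcal P$.
2. Given public randomness $W$, the users independently produce reports $Y^b\sim M_b(\cdot\,|X^b,W)$. For each value of $W$, the kernel $M_b$ is $\alpha$-LDP as a function of the whole batch.
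3. An adversary who sees everything outputs any $z\in\mathcal C_\epsilon(Y)$, the set of sequences that differ from $Y$ in at most $\epsilon n$ positions. The server sees $z$ and $W$.

**Definition (minimax rate).** The rate $\psi^*_{\rm user}(\mathcal P,\ell)$ is the infimum of all $\psi$ for which some mechanism and some estimator $\hat p$ satisfy
$$\sup_{p\in\mathcal P}\ \mathbb P\Big(\sup_{z\in\mathcal C_\epsilon(Y)}\ell(\hat p(z),p)>\psi\Big)\le\frac1{10}.$$
For an $\alpha$-LDP channel $Q$ on single samples, the item-level rate $\psi^*_Q(\mathcal P,\ell)$ is defined in the same way, except that $Y^b$ consists of the $k$ samples of batch $b$, each passed through $Q$.

## 3 Results

**Theorem 1.** *Let $\mathcal P$ be any convex set of distributions and $Q$ any $\alpha$-LDP channel. For all $n,k$ and all $\epsilon\le c\alpha$,*
$$\psi^*_{\rm user}(\mathcal P,h_Q)\le C\Big(\psi^*_Q(\mathcal P,h_Q)+\rho_{cn\alpha^2}(\mathcal P,h_Q)\Big),$$
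*and one bit per user suffices. Conversely, for every model and every pseudometric,*
$$\psi^*_{\rm user}\ge\tfrac12\rho_{8n\alpha^2+2},\qquad\text{and}\qquad\psi^*_{\rm user}\ge\tfrac12\operatorname{diam}(\mathcal P)\ \text{ if }\epsilon\ge40\alpha .$$

Thus one user-level bit is worth $k$ item-level messages until one of two universal limits is reached. The loss $h_Q$ is the one intrinsic to the item-level experiment. For RAPPOR, the channel used by Chhor and Sentenac, it is of order $\alpha\|p-p'\|_2$. Other losses are handled by Theorem 5 and Corollary 6.

Let $\mathcal P_d$ be the set of distributions on $[d]$, with $d\ge2$.

**Theorem 2.** *Let $r(\kappa)=\big(\frac{d}{\alpha\sqrt{nk}}+\frac\epsilon\alpha\sqrt{\frac dk}+e^{-\kappa n\alpha^2/d}\big)\wedge1$. For all $n,k,d$ and all $\epsilon\le c\alpha$,*
$$c\,r(C)\le\psi^*_{\rm user}(\mathcal P_d,\|\cdot\|_1)\le C\,r(c).$$
*If $n\alpha^2\ge Cd\log(2k)$, a one-bit mechanism and an estimator, both running in time polynomial in $n,k,d$, achieve error $C\big(\frac{d}{\alpha\sqrt{nk}}+\frac\epsilon\alpha\sqrt{d/k}\big)$. The procedures do not depend on $\epsilon$ and fail with probability at most $e^{-2d}$.*

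Let $(\phi_j)_{j\ge1}$ be the non-constant functions of the trigonometric basis of $L_2[0,1]$. For $\beta>0$, let $\mathcal S_\beta$ be the set of densities $1+\sum_jf_j\phi_j$ with $\sum_jj^{2\beta}f_j^2\le1$.

**Theorem 3.** *For all $n,k$ and all $\epsilon\le c\alpha$, up to constants depending only on $\beta$,*
$$\psi^*_{\rm user}(\mathcal S_\beta,\|\cdot\|_2)\asymp\Big((nk\alpha^2)^{-\frac\beta{2\beta+2}}+\Big(\frac{\epsilon}{\alpha\sqrt k}\Big)^{\frac{2\beta}{2\beta+1}}+(n\alpha^2)^{-\beta}\Big)\wedge1 .$$

These rates relate to earlier ones as follows.

- The first two terms of Theorem 2 are the rate of Chhor and Sentenac. Here it is obtained with a privacy parameter per user that is $k$ times smaller, and with one bit in place of $kd$ bits.
- For $\epsilon=0$, Theorem 2 gives the rate of Acharya et al. (2023) without interaction. Theorem 3 gives the density rate of Kent et al. (2024) without interaction or logarithms.
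- Our mechanism acts on the batch as a whole. We make no claim about the factor $\sqrt{\log(1/\epsilon)}$ for mechanisms that must treat samples separately.

### 3.1 Lower bound

The lower bounds in Theorems 2 and 3 all follow from one statement.

**Proposition 4.** *Let $\mu$ be a probability measure. Let $\varphi_1,\dots,\varphi_m$ have disjoint supports and satisfy $|\varphi_j|\le1$, $\int\varphi_j\,d\mu=0$ and $a/m\le\int|\varphi_j|\,d\mu\le1/m$. For $0<\gamma\le1/2$, consider the model*
$$p_v=\Big(1+\gamma\sum_jv_j\varphi_j\Big)\mu,\qquad v\in[-1,1]^m,$$
*and put $s=1\wedge\gamma\sqrt{k/m}$. In $L_1$ loss,*
$$\psi^*_{\rm user}\ge\frac{a\gamma}{300}\,e^{-22n\alpha^2s^2/m},\qquad\text{and}\qquad\psi^*_{\rm user}\ge\frac{a\gamma}{300}\ \text{ if }\epsilon\ge40\alpha s.$$

The proof is in Appendix D. It combines a Fisher information bound, as in Barnes et al. (2020), with the Poincaré inequality. This shows that two random members of the model produce reports at total variation distance $O(\alpha s)$. The bound holds even when a single user could tell those two members apart. The new consequence is the contamination term, and the adversary that forces it never looks at the honest reports.

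## 4 Upper bound

Let $\Phi$ be a measurable map from the sample space to the unit ball of a separable real Hilbert space $\mathcal H$, and write $\theta(p)=\mathbb E_p\Phi(X)$. Let $\mathcal N$ be a $k^{-1/2}$-separated subset of the unit ball such that every $\theta(p)$, $p\in\mathcal P$, is within $k^{-1/2}$ of $\mathcal N$. Let $K$ be the largest number of points of $\mathcal N$ within $20/\sqrt k$ of any one $\theta(p)$. If $\dim\mathcal H=m$, a volume comparison gives $K\le41^m$.

**Theorem 5 (Upper bound).** *There are absolute constants $c_0,C_0$ with the following property. Suppose that $\log(2|\mathcal N|)\le c_0n\alpha^2$. Fix $p\in\mathcal P$ and put $\theta=\theta(p)$. There is an event $\Omega_0$ with*
$$\mathbb P(\Omega_0^c)\le e^{-20c_0n\alpha^2}\le2^{-20},$$
*and for each unit vector $u$ and each $t>0$ there is an event $\Omega_{u,t}$ with $\mathbb P(\Omega_{u,t}^c)\le4Ke^{-t}$, such that the following holds. For all $\epsilon\le c_0\alpha$ and all $z\in\mathcal C_\epsilon(Y)$, the outputs of Algorithm 1 satisfy*
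$$\|\hat\eta-\theta\|\le\frac{20}{\sqrt k}\ \text{ on }\Omega_0,\qquad|\hat\theta_u-\langle u,\theta\rangle|\le\frac{C_0}{\alpha\sqrt k}\Big(\sqrt{\frac tn}+\epsilon\Big)\ \text{ on }\Omega_0\cap\Omega_{u,t}.$$
*If only $\epsilon=0$ is considered, $K$ may be replaced by $1$.*

For example, without contamination, a union bound gives the $\ell_\infty$ error of the factorization mechanism of Edmonds et al. (2020) run on $nk$ users, for any workload of linear queries that meets the condition on $\mathcal N$. At the price of a logarithm, the transfer also extends to arbitrary decision problems on finite models.

**Corollary 6.** *Let $\mathcal P$ be finite, $Q$ an $\alpha$-LDP channel and $N\ge1$. Suppose that*
$$n\ge C\Big(\frac Nk+\frac1{\alpha^2}\Big)\log(2|\mathcal P|),\qquad\epsilon\le c\Big(\alpha\wedge\sqrt{k/N}\Big).$$
*Then, with probability at least $0.9$ and for every contamination, the server finds $\hat p$ with $TV\big((Q\hat p)^{\otimes N},(Qp)^{\otimes N}\big)\le0.1$. It can therefore simulate any procedure based on $N$ clean item-level messages.*

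### 4.1 Description of the algorithm

The batch mean lies within about $k^{-1/2}$ of $\theta$. If users knew a point this close to $\theta$, they could subtract it and magnify the difference by $\sqrt k$ before adding noise. Since they know no such point, they encode a Fourier feature at frequency about $\sqrt k$. The server then performs the subtraction by shifting its phase.

Let $g$ be the isonormal Gaussian process on $\mathcal H$. In finite dimension, $g(u)$ is the inner product of $u$ with a standard Gaussian vector. Let $\mathcal V$ be the space of square-integrable $\mathbb C^2$-valued functions of $g$, with the real inner product
$$\langle f,v\rangle=\operatorname{Re}\mathbb E_g[\bar f_0v_0+\bar f_1v_1].$$
Put $\lambda=1/(20\sqrt k)$. The feature of a batch $x=(x_1,\dots,x_k)$ is
$$v(x)=\big(F,\ g(\Phi(x_k))\,F\big)\in\mathcal V,\qquad F=\prod_{l=1}^{k-1}\big(1+i\lambda g(\Phi(x_l))\big).$$
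For $\|\eta\|\le1$ and $\|u\|=1$, put $w_\eta=e^{-ik\lambda g(\eta)}$ and define two test vectors,
$$f_\eta=(\bar w_\eta,0),\qquad f_{\eta,u}=i\bar w_\eta\Big(g(u),\ -i\lambda g(u)-\tfrac1{400}\langle u,\eta\rangle\Big).$$
Both have norm at most $2$. The public coins $\omega_b$ are independent copies of the variable $\omega$ of Lemma 10 below, which also provides the functions $\sigma$ and $\tau$.

**Algorithm 1.** Let $a_0=\tanh(\alpha/2)$, and split the users into halves $I_1$ and $I_2$.

1. User $b$ reports $Y^b\in\{\pm1\}$ with conditional mean $a_0\,\tau(\omega_b,v(X^b))$.
2. For $j=1,2$, the server defines
$$\hat L_j(f)=\frac{36}{a_0|I_j|}\sum_{b\in I_j}\sigma(\omega_b,f)\,z^b .$$
3. It chooses $\hat\eta\in\mathcal N$ maximizing $\hat L_1(f_\eta)$.
4. For any unit vector $u$, it outputs
$$\hat\theta_u=\langle u,\hat\eta\rangle+\frac{20}{\sqrt k}\cdot\frac{\hat L_2(f_{\hat\eta,u})}{\max\{\hat L_2(f_{\hat\eta}),\,1/2\}} .$$

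Since $|\tau|\le1$ and $(1+a_0)/(1-a_0)=e^\alpha$, step 1 is $\alpha$-LDP with respect to the whole batch. All users report at the same time.

### 4.2 Technical results

Write $\bar v=\mathbb E_p\,v(X^b)$ and $A(\eta)=\langle f_\eta,\bar v\rangle$. The first lemma shows that the feature is bounded and that its mean depends on $p$ only through $\theta$.

**Lemma 7 (Bounded feature).** *For every batch, $\|v(x)\|\le2$. Moreover $\bar v=(\Psi,\ g(\theta)\Psi)$, where $\Psi=(1+i\lambda g(\theta))^{k-1}$.*

The next two lemmas justify steps 3 and 4.

**Lemma 8 (Localization).** *For all $\eta$, $\big|A(\eta)-e^{-k\|\theta-\eta\|^2/800}\big|\le0.05$.*

**Lemma 9 (Exact identity).** *For all $\eta$ and $u$,*
$$\langle f_{\eta,u},\bar v\rangle=\frac{\sqrt k}{20}\,\langle u,\theta-\eta\rangle\,A(\eta).$$

Robustness comes from estimating inner products with bounded summands.

**Lemma 10 (One-bit inner products).** *There are a random variable $\omega$ and $[-1,1]$-valued functions $\sigma,\tau$ such that $\mathbb E[\sigma(\omega,f)\tau(\omega,v)]=\langle f,v\rangle/36$ for all the test vectors $f$ and features $v$ above. When $\mathcal H=\mathbb R$, they can be evaluated in time $O(k)$.*

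Finally, every item-level channel is described by a feature map.

**Lemma 11 (Channels as feature maps).** *For every $\alpha$-LDP channel $Q$ there is a map $\Phi$ as above such that, with $\Delta=\|\theta(p)-\theta(p')\|$,*
$$\tfrac12\alpha\Delta\le h_Q(p,p')\le2\alpha\Delta,\qquad KL(Qp\,\|\,Qp')\le11\alpha^2\Delta^2 .$$

The proofs are in Appendix A.

## 5 Discussion and future work

For convex models under the intrinsic loss, user-level privacy costs only an entropy floor and a breakdown point of order $\alpha$. Several questions remain.

The general estimator searches a net, and we have an efficient version only for discrete distributions. For arbitrary decision problems, Corollary 6 loses a factor $\log|\mathcal P|$, which may be avoidable. We have not determined the constant in the exponent of the floor, or the exact breakdown point. Interactive mechanisms and the regime $\alpha>1$ are also outside our results.

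## Appendix A. Proofs for Section 4

### A.1 Proof of Lemma 7, Bounded feature

Let $\xi_l=g(\Phi(x_l))$, a centered Gaussian variable of variance at most $1$. We have
$$|F|^4=\prod_{l<k}(1+\lambda^2\xi_l^2)^2\le\exp\Big(\frac1k\sum_{l\le k}\frac{\xi_l^2}{200}\Big)\le\frac1k\sum_{l\le k}e^{\xi_l^2/200},$$
where the last step is Jensen's inequality. Hence $\mathbb E|F|^4\le0.99^{-1/2}$. By Cauchy–Schwarz,
$$\|v(x)\|^2=\mathbb E\big[(1+\xi_k^2)|F|^2\big]\le\sqrt6\cdot0.99^{-1/4}\le4.$$
The map $(\Phi(x_1),\dots,\Phi(x_k))\mapsto v(x)$ is continuous and affine in each argument. The samples are independent, so its mean is obtained by replacing each argument with $\theta$. ∎

### A.2 Proof of Lemma 8, Localization

For real $y$,
$$|\log(1+iy)-iy|=\Big|\int_0^y\frac{s\,ds}{1+is}\Big|\le\frac{y^2}2 .$$
Taking $y=\lambda g(\theta)$ gives $\Psi=e^{ik\lambda g(\theta)}e^E$, where
$$|E|\le|y|+\frac{ky^2}2\le\frac{|g(\theta)|}{20}+\frac{g(\theta)^2}{800}.$$
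Let $Z$ be standard normal. Since $\|\theta\|\le1$, Cauchy–Schwarz gives
$$\mathbb E|e^E-1|\le\big(\mathbb Ee^{|Z|/10}\big)^{1/2}\big(\mathbb Ee^{Z^2/400}\big)^{1/2}-1\le0.05.$$
It remains to note that $A(\eta)=\operatorname{Re}\mathbb E[w_\eta\Psi]$ and $\mathbb Ee^{ik\lambda g(\theta-\eta)}=e^{-k\|\theta-\eta\|^2/800}$. ∎

### A.3 Proof of Lemma 9, Exact identity

Write $w=w_\eta$ and $\Psi_+=(1+i\lambda g(\theta))^k$. Gaussian integration by parts in the direction $u$ gives
$$\mathbb E[g(u)\,w\Psi_+]=ik\lambda\langle u,\theta\rangle\,\mathbb E[w\Psi]-ik\lambda\langle u,\eta\rangle\,\mathbb E[w\Psi_+].$$
Substitute $\Psi_+=\Psi+i\lambda g(\theta)\Psi$ on both sides and use $k\lambda^2=1/400$. This yields
$$\mathbb E\Big[w\Big(g(u)\Psi+\big(i\lambda g(u)-\tfrac1{400}\langle u,\eta\rangle\big)g(\theta)\Psi\Big)\Big]=ik\lambda\langle u,\theta-\eta\rangle\,\mathbb E[w\Psi].$$
The imaginary part of the left side is $\langle f_{\eta,u},\bar v\rangle$, by Lemma 7. The imaginary part of the right side is $\frac{\sqrt k}{20}\langle u,\theta-\eta\rangle A(\eta)$. ∎

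### A.4 Proof of Lemma 10, One-bit inner products

Let $\kappa=\log(1+\sqrt2)$. Krivine (1979) constructs continuous maps $S,T$ from the unit sphere of a separable Hilbert space to the unit sphere of $\ell_2$ such that $\langle Sx,Ty\rangle=\sin(\kappa\langle x,y\rangle)$. Apply them to the unit vectors
$$x=\Big(\tfrac f2,\ \sqrt{1-\tfrac14\|f\|^2},\ 0\Big),\qquad y=\Big(\tfrac v2,\ 0,\ \sqrt{1-\tfrac14\|v\|^2}\Big).$$
Let $\omega$ be an isonormal process on $\ell_2$. Then
$$\mathbb E\big[\operatorname{sign}\omega(Sx)\,\operatorname{sign}\omega(Ty)\big]=\frac2\pi\arcsin\langle Sx,Ty\rangle=\frac\kappa{2\pi}\langle f,v\rangle.$$
Since $\kappa/(2\pi)>1/36$, we take these two signs and scale down the first.

If $\mathcal H=\mathbb R$, then $g$ is a standard normal variable. Each of the four real coordinates of $f(g)$ and of $v(g)$ is bounded in absolute value by $(1+|g|)e^{g^2/800}$. Let $\omega=(G,\iota)$, where $G\sim N(0,2)$ and $\iota$ is a uniformly chosen coordinate. Let $\varrho(G)=\sqrt2e^{-G^2/4}$, the density of $N(0,1)$ with respect to $N(0,2)$. Set
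$$\sigma=\tfrac13\sqrt{\varrho(G)}\,f_\iota(G),\qquad\tau=\tfrac13\sqrt{\varrho(G)}\,v_\iota(G).$$
These lie in $[-1,1]$, and $\mathbb E[\sigma\tau]=\langle f,v\rangle/36$. ∎

### A.5 Proof of Lemma 11, Channels as feature maps

Fix an input $x_0$, and let $q_x$ be the density of $Q(\cdot|x)$ with respect to $Q_0=Q(\cdot|x_0)$. Then $e^{-\alpha}\le q_x\le e^\alpha$, so $|q_x-1|\le2\alpha$. Take
$$\mathcal H=L_2(Q_0),\qquad\Phi(x)=\frac{q_x-1}{2\alpha}.$$
The density of $Qp$ is $q_p=1+2\alpha\theta(p)$, so $\int(q_p-q_{p'})^2dQ_0=4\alpha^2\Delta^2$. To obtain $h_Q^2$, the integrand is divided by $(\sqrt{q_p}+\sqrt{q_{p'}})^2\in[4/e,4e]$. To obtain $\chi^2$, which dominates $KL$, it is divided by $q_{p'}\ge1/e$. ∎

### A.6 Proof of Theorem 5

Fix a test vector $f$. On clean reports, $\hat L_j(f)$ is an average of independent variables with mean $\langle f,\bar v\rangle$, each bounded by $36/a_0\le108/\alpha$. Also $|I_j|\ge n/3$. Hoeffding's inequality therefore gives an event of probability at least $1-2e^{-t}$ on which, for all $\epsilon$ and all $z\in\mathcal C_\epsilon(Y)$,
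$$|\hat L_j(f)-\langle f,\bar v\rangle|\le\zeta:=\frac{700}\alpha\Big(\sqrt{\frac tn}+\epsilon\Big).\tag{1}$$

**Localization.** Let $c_1=14000^{-2}$ and $c_0=c_1/21$. Let $\Omega_0$ be the event that (1) holds with $j=1$ and $t=c_1n\alpha^2$ for every $f_\eta$, $\eta\in\mathcal N$. Then
$$\mathbb P(\Omega_0^c)\le2|\mathcal N|e^{-c_1n\alpha^2}\le e^{-20c_0n\alpha^2}.$$
This is at most $2^{-20}$ because $c_0n\alpha^2\ge\log2$.

On $\Omega_0$, for $\epsilon\le c_0\alpha$, every $A(\eta)$ is estimated within $0.1$. By Lemma 8, the point of $\mathcal N$ nearest to $\theta$ has $A\ge0.94$. Hence $A(\hat\eta)\ge0.74$. Applying Lemma 8 again,
$$e^{-k\|\theta-\hat\eta\|^2/800}\ge0.69>e^{-1/2},$$
so $\|\hat\eta-\theta\|\le20/\sqrt k$.

**Refinement.** Let $\Omega_{u,t}$ be the event that (1) holds with $j=2$ for $f_\eta$ and $f_{\eta,u}$, for each of the at most $K$ points $\eta\in\mathcal N$ within $20/\sqrt k$ of $\theta$. On $\Omega_0\cap\Omega_{u,t}$, write
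$$A=A(\hat\eta),\qquad B=\langle f_{\hat\eta,u},\bar v\rangle,\qquad\tilde A=\max\{\hat L_2(f_{\hat\eta}),1/2\}.$$
Since $A\ge1/2$, we have $|\tilde A-A|\le\zeta$. By Lemma 9, $B/A=\frac{\sqrt k}{20}\langle u,\theta-\hat\eta\rangle\in[-1,1]$. Therefore
$$\Big|\frac{\hat L_2(f_{\hat\eta,u})}{\tilde A}-\frac BA\Big|\le\frac\zeta{\tilde A}+\Big|\frac BA\Big|\frac\zeta{\tilde A}\le4\zeta .$$
It follows that $|\hat\theta_u-\langle u,\theta\rangle|\le80\zeta/\sqrt k$.

If $\epsilon=0$, then $\hat\eta$ is independent of the coins and reports in $I_2$. Conditioning on $\hat\eta$ removes the union bound over $K$ points. ∎

## Appendix B. Proof of the upper bound in Theorem 1 and of Corollary 6

### B.1 Theorem 1

We use the testing method of Birgé (2006), together with the monotonicity of local entropy on convex sets (see Neykov, 2023).

Take $\Phi$ from Lemma 11. By that lemma, we may replace $h_Q$ with $\|\theta(p)-\theta(p')\|$. The set $\Theta=\theta(\mathcal P)$ is convex. Write $\psi=\psi_Q^*$, $j_*=c_0n\alpha^2/2$ and $\rho=\rho_{j_*}$. All nets below are maximal separated subsets of $\Theta$.

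**Step 1: the entropy floor.** If $j_*<\log2$ or $\rho\ge1$, a constant estimator has error at most $2\rho$. So assume that $j_*\ge\log2$ and $\rho<1$.

If $\rho\ge k^{-1/2}$, keep only $k'=\lceil\rho^{-2}\rceil-1$ samples per user. Then $1\le k'<k$ and $k'^{-1/2}>\rho$. The net has at most $e^{j_*}$ points, so Theorem 5 applies and gives
$$\|\hat\eta-\theta\|\le20/\sqrt{k'}\le30\rho .$$
From now on assume $\rho<k^{-1/2}$, so that Theorem 5 applies with all $k$ samples.

**Step 2: two-point bounds for the item-level problem.** Put
$$\delta_0=\frac1{\alpha\sqrt{nk}}+\frac\epsilon{\alpha\sqrt k},\qquad\delta=3\psi+\delta_0,\qquad\delta'=\frac{\delta_0}{80}\wedge\frac{\operatorname{diam}\Theta}2 .$$
By convexity, two points of $\Theta$ are at distance exactly $\delta'$. By Lemma 11, at least one of the following holds for the corresponding distributions:

- the laws of all $nk$ item-level messages are within total variation $1/20$;
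- the laws of one privatized batch are within total variation $\epsilon/20$.

Le Cam's two-point bound in the first case, and Lemma 12 of Appendix D in the second, give $\psi\ge\delta'/3$. So either $\operatorname{diam}\Theta\le6\psi$, in which case a constant estimator suffices, or $\delta\le C\psi$.

It remains to achieve error $C\delta$. If $\delta>k^{-1/2}$, then $\hat\eta$ does so. Assume therefore that $\delta\le k^{-1/2}$.

**Step 3: local entropy.** Let $e^D$ be the largest size of a $\delta$-separated subset of $\Theta$ in a ball of radius $20\delta$ centered in $\Theta$. Since $\delta/2>\psi$, the $nk$ item-level messages identify a point of such a set with probability at least $0.9$. Fano's inequality and Lemma 11 then give
$$D\le C_1T,\qquad T:=nk\alpha^2\delta^2\ge1 .$$
Shrinking a separated set toward the center of its ball shows that the bound $e^D$ also holds at every scale larger than $\delta$. In particular, $K\le e^D$.

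Let $\mathcal M$ be a maximal $\delta$-separated subset of $\Theta$. Cover a ball by $e^D$ balls of half its radius and repeat. This shows that a ball of radius $2^j\delta$ centered in $\Theta$ contains at most $e^{(j+1)D}$ points of $\mathcal M$.

**Step 4: a tournament.** For each pair of points of $\mathcal M$, fix a unit vector $u$ parallel to their difference. The winner of the pair is the point whose inner product with $u$ is nearer to $\hat\theta_u$, with ties broken by a fixed rule. Let $R(y)$ be the largest distance from $y$ to a point that beats it, or $0$ if there is none. Output a minimizer of $R$.

Let $y^*\in\mathcal M$ be within $\delta$ of $\theta$. For a point $y$ with $2^{j-1}\delta<\|y-y^*\|\le2^j\delta$, apply Theorem 5 to the direction of the pair $(y,y^*)$ with $t_j=4^jT/(32C_0)^2$. It gives
$$|\hat\theta_u-\langle u,y^*\rangle|\le2^j\delta/32+C_0\delta+\delta .$$
For $j$ at least a large absolute constant $j_0$, this is less than $\|y-y^*\|/2$, so $y^*$ beats $y$. Increasing $j_0$ if necessary, the total failure probability is at most
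$$2^{-20}+\sum_{j\ge j_0}4e^{(j+2)C_1T-t_j}\le0.1 .$$
Outside this event, $R(y^*)\le2^{j_0}\delta$, while every $y$ farther than $2^{j_0}\delta$ from $y^*$ has $R(y)>2^{j_0}\delta$. The output is thus within $(2^{j_0}+1)\delta$ of $\theta$, for every contamination. ∎

### B.2 Corollary 6

Take $\Phi$ from Lemma 11 and $\mathcal N\subseteq\theta(\mathcal P)$, so that $K\le|\mathcal N|\le|\mathcal P|$. Apply Theorem 5 with $t=10\log(2|\mathcal P|)$ to the at most $|\mathcal P|^2$ normalized differences $u$ of points of $\theta(\mathcal P)$. Choose $\hat p\in\mathcal P$ minimizing $\max_u|\hat\theta_u-\langle u,\theta(\hat p)\rangle|$. With probability at least $0.9$,
$$h_Q(\hat p,p)\le\frac{4C_0}{\sqrt k}\Big(\sqrt{\frac tn}+\epsilon\Big)\le\frac1{10\sqrt N}.$$
Subadditivity of $h^2$ completes the proof. ∎

## Appendix C. Upper bounds in Theorems 2 and 3

### C.1 Discrete distributions

Let $x=c_0n\alpha^2/(2d)$. The bound is trivial if $x<4$, so assume $x\ge4$. Let $\Phi(j)$ be the $j$-th basis vector of $\mathbb R^d$, so that $\theta(p)=p$. Keep $k'=k\wedge\lfloor de^x\rfloor$ samples per user.

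The empirical distribution of $4k'$ draws from $p$ has mean squared error at most $1/(4k')$. So every $p$ is within $1/(2\sqrt{k'})$ of some such empirical distribution. A $k'^{-1/2}$-separated subset of $\mathcal P_d$ therefore satisfies
$$\log(2|\mathcal N|)\le\log\Big(2\binom{4k'+d}d\Big)\le4d+dx\le c_0n\alpha^2 .$$
Apply Theorem 5 with $t=10d$ to the $2^d$ directions $u\in\{\pm d^{-1/2}\}^d$. Since $K\le41^d$, all the events hold with probability at least $1-e^{-2d}$. A distribution $\hat p$ minimizing $\max_u|\hat\theta_u-\langle u,\hat p\rangle|$ then satisfies
$$\|\hat p-p\|_1\le\frac{2C_0}\alpha\sqrt{\frac d{k'}}\Big(\sqrt{\frac{10d}n}+\epsilon\Big).$$
If $k'=k$, this gives the first two terms of the rate. Otherwise it is at most $Ce^{-x/2}$. ∎

### C.2 The polynomial-time estimator

We reduce to one dimension and decode by linear programming, as in Candès and Tao (2005).

Draw $J=C_2d$ public vectors $s_j$ uniformly from $\{\pm1\}^d$. For a large constant $C_2$, with probability at least $1-e^{-3d}$, all $y\in\mathbb R^d$ satisfy
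$$\sum_j\langle s_j,y\rangle^2\le4J\|y\|_2^2,\qquad\sum_j|\langle s_j,y\rangle|\ge\frac J4\|y\|_2 .$$
The first inequality is the standard operator norm bound for a matrix of random signs (Vershynin, 2018, Chapter 4). For the second, fix a unit vector $y$. The variables $|\langle s_j,y\rangle|$ are subgaussian, and their mean is at least $1/\sqrt2$ by Khintchine's inequality. Their average thus exceeds $1/2$ except with probability $e^{-cJ}$. A union bound over a $1/8$-net of the sphere, combined with the first inequality, gives the claim.

By Cauchy–Schwarz, every $S\subseteq[J]$ with $|S|\le J/1024$ then satisfies
$$\sum_{j\notin S}|\langle s_j,y\rangle|-\sum_{j\in S}|\langle s_j,y\rangle|\ge\frac J8\|y\|_2 .\tag{2}$$

Split the users into $J$ groups of size $n_0=\lfloor n/J\rfloor$. Group $j$ runs Algorithm 1 with $\mathcal H=\mathbb R$, $\Phi(x)=s_j(x)$ and $u=1$, producing an estimate $\hat\mu_j$ of $\langle s_j,p\rangle$. Here $|\mathcal N|\le2\sqrt k+1$ and $K\le41$. Theorem 5 applies because $n\alpha^2\ge Cd\log(2k)$, and the running time is polynomial by Lemma 10. Output
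$$\hat p\in\arg\min_{p'\in\mathcal P_d}\sum_j|\hat\mu_j-\langle s_j,p'\rangle| .$$

With $t=20$, the events of Theorem 5 fail in a given group with probability at most $2^{-19}$, independently across groups. For large $C_2$, a Chernoff bound shows that they fail in at most $J/2048$ groups, except with probability $e^{-3d}$.

Let $\epsilon_j$ be the corrupted fraction of group $j$, so that $\sum_j\epsilon_j\le2\epsilon J$. If $\epsilon\le c_0\alpha/4096$, at most $J/2048$ groups have $\epsilon_j>c_0\alpha$. Let $S$ collect both kinds of exceptional groups, and put $E_j=\hat\mu_j-\langle s_j,p\rangle$. Theorem 5 gives
$$\sum_{j\notin S}|E_j|\le\frac{C_0J}{\alpha\sqrt k}\Big(\sqrt{\frac{20}{n_0}}+2\epsilon\Big).$$
For $y=\hat p-p$, optimality gives $\sum_j|E_j-\langle s_j,y\rangle|\le\sum_j|E_j|$. By the triangle inequality, the left side of (2) is then at most $2\sum_{j\notin S}|E_j|$. Hence
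$$\|y\|_2\le\frac C{\alpha\sqrt k}\Big(\sqrt{\frac dn}+\epsilon\Big),$$
and $\|y\|_1\le\sqrt d\,\|y\|_2$ completes the proof. ∎

### C.3 Densities

In this subsection, constants may depend on $\beta$. Let $1\le m\le c_\beta n\alpha^2$. Take $\Phi=(\phi_1,\dots,\phi_m)/\sqrt{2m}$, and keep $k'=k\wedge\lceil m^{2\beta+1}\rceil$ samples per user.

A $k'^{-1/2}$-separated subset of $\theta(\mathcal S_\beta)$ comes from densities that are $m^{-\beta}$-separated in $L_2$. Such a set of densities has at most $e^{C_\beta m}$ elements (Kolmogorov and Tikhomirov, 1959). So Theorem 5 applies if $c_\beta$ is small.

Use it with $t=10m$ on a $1/2$-net of the unit sphere of $\mathbb R^m$ with at most $5^m$ points. Choose the density in $\mathcal S_\beta$ that minimizes the largest discrepancy over this net. With probability at least $0.9$, its $L_2$ error is at most
$$C\sqrt{\frac m{k'}}\cdot\frac{\sqrt{m/n}+\epsilon}\alpha+2m^{-\beta}\le C\Big(\frac m{\alpha\sqrt{nk}}+\frac\epsilon\alpha\sqrt{\frac mk}+m^{-\beta}\Big).$$
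The inequality uses that $\sqrt{m/k'}\le m^{-\beta}$ when $k'<k$.

Take for $m$ the integer part of the minimum of
$$m_1=(nk\alpha^2)^{\frac1{2\beta+2}},\qquad m_2=\Big(\frac{\alpha\sqrt k}\epsilon\Big)^{\frac2{2\beta+1}},\qquad c_\beta n\alpha^2 .$$
This gives the stated rate. If that integer is $0$, the rate is of constant order and the uniform density attains it. ∎

## Appendix D. Lower bounds

We use the mixture argument of Chen et al. (2018), with one mixture for each user.

**Lemma 12 (Indistinguishability).** *Fix a mechanism, and let $(p,p')$ be a random pair in $\mathcal P$, independent of $W$. Given $(p,p',W)$, let $t_b$ be the total variation distance between the laws of $Y^b$ under $p$ and under $p'$. Suppose that*
$$\mathbb E\sum_bt_b\le\frac{\epsilon n}{20},\qquad\mathbb P\big(\ell(p,p')>2\psi\big)\ge0.95 .$$
*Then no estimator achieves error $\psi$ with probability $0.9$ for all distributions in $\mathcal P$ and all contaminations.*

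*Proof.* Let $P_b,P'_b$ be the two laws. Under $p$, the adversary takes over user $b$ independently with probability $t_b/(1+t_b)$ and draws that user's report from $(P'_b-P_b)_+/t_b$. Under $p'$ it acts symmetrically. In both cases the reports are independent with laws $\max(P_b,P'_b)/(1+t_b)$, so the two experiments can be coupled to give the same $z$.

By Markov's inequality, each adversary exceeds its budget with probability at most $0.05$. So, with probability at least $0.85$, the sequence $z$ is admissible in both experiments and $\ell(p,p')>2\psi$. On this event, $\hat p(z)$ is farther than $\psi$ from $p$ or from $p'$. One of the two failure probabilities therefore exceeds $0.4$. ∎

Below, fix $W$ and a user. Let $q(y|x)$ be the density of the user's report given the batch $x$, with respect to its law $M_0$ at a fixed batch. As in Appendix A.5, $q\ge1/e$ and $|q-1|\le2\alpha$.

### D.1 The converse in Theorem 1

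Under every $p$, the law of a report has $KL$ divergence at most $4\alpha^2$ from $M_0$. So for any prior, $I(p;Y\,|\,W)\le4n\alpha^2$. Fano's inequality on a separated set with more than $e^{8n\alpha^2+2}$ points gives the first claim.

Any two laws of a report are within total variation $2\alpha$. Lemma 12 gives the second claim. ∎

### D.2 Proof of Proposition 4

Let $v$ be uniform on $[-1,1]^m$, and put $q_v(y)=\mathbb E_{p_v}\,q(y|X^b)$. The scores of a batch are
$$S_j=\sum_{l=1}^k\frac{\gamma\varphi_j(X^b_l)}{1+\gamma v_j\varphi_j(X^b_l)} .$$
They are centered. They are orthogonal because the supports are disjoint, and they satisfy $\mathbb ES_j^2\le2k\gamma^2/m$. Since $\partial_jq_v(y)=\mathbb E[(q(y|X^b)-1)S_j]$, Bessel's inequality gives
$$\|\nabla_vq_v(y)\|_2^2\le8\alpha^2k\gamma^2/m .$$
The uniform measure on the cube has Poincaré constant $4/\pi^2<1/2$. Together with $|q_v-1|\le2\alpha$, this gives
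$$\operatorname{Var}_v\,q_v(y)\le4\alpha^2s^2\quad\text{for every }y.\tag{3}$$

We also use two elementary facts. First, $\|p_v-p_{v'}\|_1\ge a\gamma\|v-v'\|_1/m$. Second, an $\ell_1$ ball of radius $rm$ has prior mass at most $(rm)^m/m!\le(er)^m$.

**First bound.** Bounding $KL$ by $\chi^2$ and using (3) gives
$$I(v;Y\,|\,W)\le I_0:=11n\alpha^2s^2 .$$
Given an estimator $\hat p$, let $p_{\hat v}$ be a nearest member of the model, and set $r=e^{-5-2I_0/m}$. The continuum Fano inequality (Duchi and Wainwright, 2013) bounds the probability of landing in a ball by $I+\log2$ divided by the logarithm of the inverse prior mass of the heaviest ball. Here it yields
$$\mathbb P\big(\|\hat v-v\|_1\le rm\big)\le\frac{I_0+\log2}{4m+2I_0}\le\frac12 .$$
On the complementary event, $\|\hat p-p_v\|_1>a\gamma r/2$. This proves the first bound.

**Second bound.** Let $v'$ be an independent copy of $v$. By (3) and Cauchy–Schwarz,
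$$\mathbb E\,t_b=\tfrac12\,\mathbb E\int|q_v-q_{v'}|\,dM_0\le2\alpha s\le\frac\epsilon{20}.$$
Also $\|p_v-p_{v'}\|_1>2e^{-5}a\gamma$, except with probability $(2e^{-4})^m<0.05$. Lemma 12 concludes. ∎

### D.3 Lower bounds in Theorems 2 and 3

For Theorem 2, let $m=\lfloor d/2\rfloor$, let $\mu$ be uniform on $[2m]$, and let $\varphi_j=\mathbf 1_{\{2j-1\}}-\mathbf 1_{\{2j\}}$, so that $a=1$. The three terms of the rate follow from Proposition 4 with
$$\gamma=\frac12\wedge\frac m{\alpha\sqrt{nk}},\qquad\gamma=\frac12\wedge\frac\epsilon{40\alpha}\sqrt{\frac mk},\qquad\gamma=\frac12 .$$
The second choice uses the second bound of the proposition, and the other two use the first.

For Theorem 3, let $\mu$ be Lebesgue measure and $\varphi_j(x)=\varphi(mx-j+1)$. Here $\varphi$ is a fixed nonzero smooth function supported in $(0,1)$, with $|\varphi|\le1$ and $\int\varphi=0$. The Sobolev norm of order $\beta$ of $\sum_jv_j\varphi_j$ is at most $C_\beta m^\beta$. This follows by differentiation for integer $\beta$, and by interpolation otherwise.

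So $p_v\in\mathcal S_\beta$ when $\gamma=c_\beta m^{-\beta}$ with $c_\beta\le1/40$ small enough. Apply Proposition 4 with $m=\lceil m_1\rceil$, $m=\lceil m_2\rceil$ and $m=\lceil n\alpha^2\rceil$, where $m_1,m_2$ are defined in Appendix C.3. The second choice is needed only when $\epsilon>0$. Since the $L_2$ norm dominates the $L_1$ norm on $[0,1]$, these choices give the three terms of the rate. ∎
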